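\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Orb}{\mathbb{O}}
\newcommand{\CalB}{\mathcal{B}}
\newcommand{\CalF}{\mathcal{F}}
\newcommand{\CalG}{\mathcal{G}}
\newcommand{\CalH}{\mathcal{H}}
\newcommand{\CalN}{\mathcal{N}}
\newcommand{\CalO}{\mathcal{O}}
\newcommand{\CalR}{\mathcal{R}}
\newcommand{\CalU}{\mathcal{U}}
\newcommand{\CalX}{\mathcal{X}}
\newcommand{\Laur}{\C(\!(z)\!)}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Skt}{\widetilde{S_k}}
\newcommand{\m}{\mathbf{m}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
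\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\begin{document}
\title[Nilpotent orbits of symmetric cyclic quivers]
{Nilpotent orbits of symmetric cyclic quivers and affine
Kazhdan--Lusztig--Vogan polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henderson showed that the local intersection cohomology of a nilpotent orbit
closure of a cyclic quiver, at a point with $k$ Jordan blocks, is given by a
Kazhdan--Lusztig polynomial of the affine symmetric group on $k$ letters. We
strengthen this to an equivalence of singularities, and extend it to cyclic
quivers with orthogonal or symplectic structure and to all equivariant local
systems. The polynomials which then appear are affine Kazhdan--Lusztig--Vogan
polynomials of $GL_k$. As an application, we prove that when all the forms
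involved are alternating, every nilpotent orbit closure is normal with rational
singularities. This includes the symmetric pairs
$(\fsp_{2p+2q},\fsp_{2p}\oplus\fsp_{2q})$ and $(\so_{2m},\gl_m)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the singularities of nilpotent orbit closures in cyclically graded
classical Lie algebras. For inner gradings of $\gl_d$, these are the nilpotent
orbit closures of a cyclic quiver. Lusztig \cite[\S11]{lusztig} expressed their
local intersection cohomology through the Kazhdan--Lusztig polynomials of the
affine symmetric group $\widetilde{S_d}$, and Henderson
\cite[Theorem 1.2]{henderson} proved that $d$ can be replaced by the number $k$
of Jordan blocks at the point in question. We show that Henderson's identity
comes from an equivalence of singularities, and that in this form it extends to
the gradings which involve a bilinear form. The affine flag variety is then
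replaced by a space of symmetric, alternating or hermitian $k\times k$ matrices
over $\Laur$. That space does not depend on the length of the quiver, so it
carries information from one grading to another. We use this to prove a
normality theorem.

The rest of this introduction states the results and compares them with earlier
work. Section 2 treats the ordinary cyclic quiver, where the argument is short
and serves as a model. Section 3 describes the spaces of matrices, Section 4
relates them to nilpotent orbits, and Section 5 proves the normality theorem.

All varieties are complex and reduced. Intersection cohomology complexes are
normalized to begin in degree $0$, and have complex coefficients unless we say
otherwise.

Fix $n\geq1$. It is convenient to unroll a $\Z/n\Z$-graded vector space into a
\emph{periodic space}: a graded space $V=\bigoplus_{i\in\Z}V_i$, with
$d_i=\dim V_i$ finite, together with isomorphisms $z:V_i\to V_{i-n}$. Let $G_V$
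be the group of graded automorphisms commuting with $z$, and $\CalN_V$ the
variety of nilpotent endomorphisms of degree $1$ commuting with $z$. A Jordan
block occupying the degrees $i,\dots,j$ is recorded by the \emph{segment}
$[i,j]$, taken up to translation by multiples of $n$. Thus the $G_V$-orbits
$\Orb_\m$ in $\CalN_V$ are indexed by the set $M_V$ of \emph{multisegments}
(formal sums of segments) with dimension vector $(d_i)$. We write $\preceq$ for
the closure order, and $k(\m)$ for the number of segments of $\m$.

Let $\Skt$ be the group of permutations $w$ of $\Z$ with $w(s+k)=w(s)+k$ and
$\sum_{s=1}^k(w(s)-s)=0$. A \emph{$k$-sequence} is a weakly increasing sequence
of integers $a=(a_s)_{s\in\Z}$ with $a_{s+k}=a_s+n$. Its stabilizer $W_a$ is a
finite parabolic subgroup of $\Skt$. For two $k$-sequences $a,b$, put
\[
\Skt[a,b]=\{w\in\Skt\mid b_{w(s)}\geq a_s-1\ \text{for all }s\},\qquad
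\m_w=\sum_{s=1}^k\,[a_s,b_{w(s)}],
\]
where empty segments $[i,i-1]$ are discarded. Suppose that $1\in\Skt[a,b]$ and
$\m_1\in M_V$. Henderson's theorem says that $w\mapsto\m_w$ identifies the
longest representatives of the double cosets $W_bwW_a\subseteq\Skt[a,b]$, in
Bruhat order, with $\{\m\in M_V\mid\m\succeq\m_1\}$, and that it identifies
Kazhdan--Lusztig polynomials with local intersection cohomology polynomials. (In
his notation, $a_{-s}=\mu_s-s+1$ and $b_{-s}=\lambda_s-s$.) His proof is
combinatorial, and extends the cancellation procedure of Billey and Warrington
\cite{bw}. The geometric statement behind it uses the following notion.

\begin{definition}
Let a group $G$ act on a variety $\CalN$. A \emph{framing diagram} is a diagram
$\CalN\xleftarrow{f}Y\xrightarrow{g}X$ in which $Y$ is an open subset of the
product of $\CalN$ with an affine space, $f$ is the projection, and $g$ is a
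principal $G$-bundle for an action making $f$ equivariant.
\end{definition}

Both maps are smooth. So subvarieties of $\CalN$ and $X$ with the same inverse
image in $Y$ have smoothly equivalent singularities at corresponding points.

\begin{theorem}\label{thmA}
With $a,b$ as above, there is a framing diagram
$\CalN_V\xleftarrow{f}Y\xrightarrow{g}\CalB$ for $G_V$, where $\CalB$ is the
closed union of parahoric orbits $\CalB_w$, $w\in\Skt[a,b]$, in a partial affine
flag variety of $GL_k$. It satisfies $f^{-1}(\Orb_{\m_w})=g^{-1}(\CalB_w)$ for
all $w\in\Skt[a,b]$.
\end{theorem}

This implies Henderson's theorem, and also matches intersection cohomology with
coefficients in any field. We claim little originality for it. For $n=1$ the
equivalence of singularities is due to Mirkovi\'c and Vybornov \cite{mv}, for
linear quivers a geometric reduction was given by Deng \cite{deng}, and our
proof is a version of the description of framed quiver moduli as Grassmannians
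\cite{reineke}. Our main result is the corresponding theorem in the presence of
a form.

Fix $c\in\Z$ and signs $\epsilon,\kappa\in\{\pm1\}$. Suppose that $V$ has a
nondegenerate bilinear form, with $\langle V_i,V_j\rangle=0$ unless $i+j=c$,
such that
\begin{equation}\label{formeqn}
\langle x,y\rangle=\epsilon\langle y,x\rangle,\qquad
\langle zx,y\rangle=\kappa\langle x,zy\rangle.
\end{equation}
Let $K_V\subseteq G_V$ be the full group of isometries, and
$\CalN_V^\sd\subseteq\CalN_V$ the variety of self-adjoint elements. These are
the nilpotent representations of a \emph{symmetric} cyclic quiver in the sense
of \cite{dw}. The reflection $i\mapsto c-i$ has two fixed points on the cycle,
each a vertex or the midpoint of an arrow, and they carry the signs $\epsilon$
and $\epsilon\kappa$. Up to products, centres and components of the group,
ordinary and symmetric cyclic quivers account for all cyclic gradings of
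classical Lie algebras other than those involving triality \cite{vinberg,yy}.
The smallest cases are the nilpotent cones of the following Lie algebras and
symmetric pairs.
\[
\begin{array}{c|c|c}
(n,c,\kappa)&\epsilon=1&\epsilon=-1\\ \hline
(1,0,-1)&\so_m&\fsp_{2m}\\
(1,0,1)&(\gl_m,\so_m)&(\gl_{2m},\fsp_{2m})\\
(2,0,1)&(\so_{p+q},\so_p\oplus\so_q)&(\fsp_{2p+2q},\fsp_{2p}\oplus\fsp_{2q})\\
(2,1,1)&(\fsp_{2m},\gl_m)&(\so_{2m},\gl_m)
\end{array}
\]

The $K_V$-orbits are the nonempty intersections
$\Orb_\m^\sd=\Orb_\m\cap\CalN_V^\sd$. Let $M_V^\sd\subseteq M_V$ be the set
indexing them, and $\preceq^\sd$ their closure order. The stabilizer of a point
of $\Orb^\sd_\m$ may now be disconnected; let $A_\m$ be its component group.
Identifying irreducible representations $\chi$ of $A_\m$ and $\psi$ of $A_{\m'}$
with equivariant local systems, we set
\begin{equation}\label{iceqn}
IC_{(\m,\chi),(\m',\psi)}=\sum_j\,
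\bigl[\CalH^jIC(\overline{\Orb^\sd_{\m'}},\psi)|_{\Orb^\sd_\m}:\chi\bigr]\,q^{j/2}.
\end{equation}

On the other side, let $\CalR_k$ be the set of permutations $u$ of $\Z$ with
$u(s+k)=u(s)-k$. It is the disjoint union of the cosets $u_\nu\Skt$ for
$\nu\in\Z$, where $u_\nu(s)=\nu-s$. We transport the Bruhat order of $\Skt$ to
each coset, and declare different cosets incomparable. Define
\[
\CalU_k=\{u\in\CalR_k\mid u^2=1,\text{ and }
\epsilon\kappa^j=1\text{ whenever }u(s)=s+jk\}.
\]
For $u\in\CalU_k$, let $\Fix(u)$ be the set of fixed points of $u$ on $\Z/k\Z$,
and let $A_u=\{\pm1\}^{\Fix(u)}$. We will see that $\CalU_k$ indexes the Iwahori
orbits on
\[
\CalX=\{B\in GL_k(\Laur)\mid B(z)^t=\epsilon B(\kappa z)\},
\]
and that the $A_u$ are the component groups of the stabilizers. After dividing
out translations by a vector space, the orbits and their closures become
finite-dimensional varieties $X_u\subseteq\overline{X_u}$. The analogue of
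\eqref{iceqn} for these varieties defines the \emph{affine
Kazhdan--Lusztig--Vogan polynomials} $P_{(u,\chi),(v,\psi)}$, which depend only
on $k,\epsilon,\kappa$. They were introduced by Chen and Yi, in \cite{cy1} for
$\kappa=1$ and in \cite{cy2} for $\kappa=-1$, together with an algorithm based
on an action of the affine Hecke algebra. (They work over
$\overline{\mathbb F}_p$. We use the same definition over $\C$, and our proofs
do not depend on their results.)

For a $k$-sequence $a$ and an integer $\nu$, define
\begin{align*}
\CalU_k[a,\nu]&=\{u\in\CalU_k\cap u_\nu\Skt\mid
a_s+a_{u(s)}\leq c+1\text{ for all }s\},\\
\CalU_k[a,\nu]^\circ&=\{u\in\CalU_k[a,\nu]\mid
u\text{ is maximal in }\CalU_k\cap W_auW_a\},
\end{align*}
and for $u\in\CalU_k[a,\nu]$ put $\m(u)=\sum_{s=1}^k[a_s,\,c-a_{u(s)}]$. If
$\CalU_k[a,\nu]$ is nonempty, it is a finite lower ideal of $\CalU_k$ with least
element $u_\nu$, and all the $\m(u)$ have the same dimension vector.

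\begin{theorem}\label{thmB}
Suppose that $\CalU_k[a,\nu]$ is nonempty and that $\m(u_\nu)\in M_V$. Let $X$
be the union of the $X_u$ for $u\in\CalU_k[a,\nu]$.
\begin{enumerate}
\item The map $u\mapsto\m(u)$ is an order isomorphism from
$\CalU_k[a,\nu]^\circ$ onto $\{\m\in M_V^\sd\mid\m(u_\nu)\preceq^\sd\m\}$.
\item There is a framing diagram
$\CalN_V^\sd\xleftarrow{f}Y\xrightarrow{g}X$ for $K_V$ such that
$f^{-1}(\overline{\Orb^\sd_{\m(u)}})=g^{-1}(\overline{X_u})$ for all
$u\in\CalU_k[a,\nu]^\circ$.
\item There are surjective homomorphisms $\theta_u:A_u\to A_{\m(u)}$, for
$u\in\CalU_k[a,\nu]^\circ$, such that for all $u,v\in\CalU_k[a,\nu]^\circ$ and
all $\chi,\psi$,
\[
IC_{(\m(u),\chi),(\m(v),\psi)}=P_{(u,\chi\circ\theta_u),(v,\psi\circ\theta_v)}.
\]
\end{enumerate}
Moreover, every nonempty $\m\in M_V^\sd$ equals $\m(u)$ for some such data with
$k=k(\m)$.
\end{theorem}

Thus all singularities along $\Orb^\sd_\m$ are governed by $GL_{k(\m)}$, however
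large $V$ is. We will deduce that $\preceq^\sd$ is the restriction of $\preceq$
(Corollary \ref{ordercor}), and that every polynomial $P_{(u,\chi),(v,\psi)}$
occurs in (3) (Corollary \ref{universalcor}).

The closest earlier results concern either linear quivers or $n=1$. Kinser,
Lanini and Rajchgot \cite{klr} match the singularities of symmetric quivers of
finite type with those of orbit closures in $GL_N/O_N$ and $GL_N/Sp_N$, where
$N$ grows with the dimension vector. For $\Z$-gradings, comparisons with
ordinary Kazhdan--Lusztig--Vogan polynomials were made by Barchini and Trapa
\cite{bt}; see also \cite{dhxz}. Lu, Wang and Weekes \cite{lww} relate nilpotent
Slodowy slices of classical type to fixed loci in affine Grassmannian slices,
and orthogonal and symplectic nilpotent orbits are also treated in \cite{cy2}.
For arbitrary cyclic gradings, Lusztig and Yun \cite{ly} study the polynomials
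\eqref{iceqn} by a different method, using the root system of the graded Lie
algebra itself. To our knowledge Theorem \ref{thmB} is new for general cyclic
quivers, as is the following application.

\begin{theorem}\label{thmC}
Suppose that $\epsilon=-1$ and $\kappa=1$. Then all the varieties
$\overline{X_u}$, and all the $K_V$-orbit closures in $\CalN_V^\sd$ for all $n$,
$c$ and $V$, are normal and Cohen--Macaulay with rational singularities. In
particular, this holds for all nilpotent orbit closures of the symmetric pairs
$(\fsp_{2p+2q},\fsp_{2p}\oplus\fsp_{2q})$ and $(\so_{2m},\gl_m)$.
\end{theorem}

For $n=1$, normality is a theorem of Ohta \cite{ohta1}, and our proof reduces
the general case to his. For the two pairs just named, normality was known for
the spherical orbits \cite{bcg,bg}. The analogue for quivers of finite type was
deduced in \cite{klr} from work of Brion \cite{brion}. The hypothesis on the
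signs cannot be relaxed: for each of the other three choices, non-normal orbit
closures already occur when $n=1$ \cite{kp,trevisiol}.

\section{Nilpotent orbits of the ordinary cyclic quiver}

Let $E$ be the space of formal sums $\sum_{s\in\Z}x_se_s$ with $x_s\in\C$ and
$x_s=0$ for $s\gg0$. The rule $ze_s=e_{s-k}$ makes $E$ a vector space over
$\Laur$ with basis $e_1,\dots,e_k$, and $\Skt$ acts on it by permuting the
$e_s$. For a set $S\subset\Z$ which is bounded above, let $E(S)$ be the space of
sums supported on $S$. Put $E_p=E(\{s\leq p\})$. The stabilizer $I\subset GL(E)$
of all the lattices $E_p$ is an Iwahori subgroup. Given a $k$-sequence $a$, put
\[ L_i=E(\{s\mid a_s\leq i\}), \]
so that $L_i\subseteq L_{i+1}$ and $zL_i=L_{i-n}$. The stabilizer of all the
$L_i$ is the parahoric subgroup $Q=IW_aI$.

Now let $a,b,V$ be as in Theorem \ref{thmA}. Define $\CalB$ to be the set of
sequences of lattices $(N_i)_{i\in\Z}$ such that
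\[
N_i\subseteq N_{i+1},\quad zN_i=N_{i-n},\quad N_i\subseteq L_i,\quad
\dim L_i/N_i=d_i.
\]
These conditions force $z^{d_i}L_i\subseteq N_i$, so $\CalB$ is a projective
variety. For each of its points, $\bigoplus_iL_i/N_i$ is a periodic space. The
inclusions $L_i\subseteq L_{i+1}$ induce on it a nilpotent endomorphism $t$ of
degree $1$.

For $w\in\Skt$, let $N^w_i=E(\{s\mid b_{w(s)}<i\})$, and let $\CalB_w$ be the
$Q$-orbit of $N^w$. By the Bruhat decomposition, these are the $Q$-orbits in one
connected component of a partial affine flag variety, and they correspond
bijectively to the double cosets $W_bwW_a$. The variety $\CalB$ is a closed
$Q$-stable subset of this component.

\begin{proposition}\label{cosetprop}
\begin{enumerate}
\item $\CalB$ is the union of the $\CalB_w$ with $w\in\Skt[a,b]$. Hence
$\Skt[a,b]$ is a finite lower ideal and a union of double cosets.
\item At points of $\CalB_w\subseteq\CalB$, the multisegment of $t$ is $\m_w$.
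\item For $w,w'\in\Skt[a,b]$, we have $\m_w=\m_{w'}$ if and only if
$W_bwW_a=W_bw'W_a$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $N_i^w\subseteq L_i$ for all $i$ exactly when $a_s\leq b_{w(s)}+1$ for
all $s$. In that case $L_i/N_i^w$ has basis
$\{e_s\mid a_s\leq i\leq b_{w(s)}\}$. This gives (1) and (2). Knowing the double
coset of $w$ is equivalent to knowing the numbers
$|\{s\mid a_s=i,\ b_{w(s)}=j\}|$. For $j\geq i$ these are the multiplicities in
$\m_w$, and for $j<i-1$ they vanish. Those with $j=i-1$ are then determined,
because the sum over $j$ depends only on $a$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\Xi=\bigoplus_{s=1}^kV_{a_s}$. We extend each $\xi\in\Xi$ to a sequence
$\xi_s\in V_{a_s}$, $s\in\Z$, by the rule $\xi_{s-k}=z\xi_s$. For
$(\varphi,\xi)\in\CalN_V\times\Xi$, define
\begin{equation}\label{pieqn}
\pi_i:L_i\to V_i,\qquad
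\pi_i\Bigl(\sum_sx_se_s\Bigr)=\sum_sx_s\,\varphi^{i-a_s}\xi_s.
\end{equation}
The sum is finite because $\varphi$ is nilpotent. Clearly
$\pi_{i+1}|_{L_i}=\varphi\pi_i$ and $\pi_{i-n}z=z\pi_i$. Let $Y$ be the open
subset of $\CalN_V\times\Xi$ on which all the $\pi_i$ are surjective.

Let $Y'\to\CalB$ be the principal $G_V$-bundle of pairs $(N,\iota)$, where
$\iota:\bigoplus_iL_i/N_i\to V$ is an isomorphism of periodic spaces. A point of
$Y$ gives such a pair, with $N_i=\ker\pi_i$ and $\iota$ induced by the $\pi_i$.
Conversely, a pair gives the point of $Y$ with $\varphi=\iota t\iota^{-1}$ and
$\xi_s=\iota(e_s+N_{a_s})$. These are mutually inverse morphisms, so
$Y\cong Y'$. The statement about orbits follows from Proposition
\ref{cosetprop}.
\end{proof}

We record the formal consequences of such a statement, since they will be needed
again in \S4.

\begin{proposition}\label{formalprop}
Let $\CalN\xleftarrow{f}Y\xrightarrow{g}X$ be a framing diagram. Suppose that
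$X$ is partitioned into nonempty subsets $S_\alpha$, and that
$g^{-1}(S_\alpha)=f^{-1}(\Orb_\alpha)$ for certain orbits $\Orb_\alpha$.
\begin{enumerate}
\item $f^{-1}(\overline{\Orb_\alpha})=g^{-1}(\overline{S_\alpha})$.
\item $\Orb_\alpha\subseteq\overline{\Orb_{\alpha'}}$ if and only if
$S_\alpha\subseteq\overline{S_{\alpha'}}$.
\item Any orbit whose closure contains some $\Orb_\alpha$ is itself one of the
$\Orb_{\alpha'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The maps $f$ and $g$ are open, so taking inverse images commutes with closure.
This gives (1), and (2) follows because $g$ is surjective. The union of the
$\Orb_\alpha$ is the open set $f(Y)$, which gives (3).
\end{proof}

Intersection cohomology complexes commute with smooth pullback. For longest
double coset representatives $w,w'$, the local intersection cohomology of
$\overline{\CalB_{w'}}$ along $\CalB_w$ is given by $P_{w,w'}$ \cite{kl}. So
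Theorem \ref{thmA} and Proposition \ref{formalprop} recover both parts of
Henderson's theorem.

\section{Orbits of forms and affine involutions}

This section involves no quiver. Let $\CalF_N$ be the space of $\C$-bilinear
forms $\beta$ on $E$ which satisfy the identities \eqref{formeqn} and vanish on
$E_p\times E_r$ whenever $p+r\leq N$. Put $\CalF=\bigcup_{N\in\Z}\CalF_N$. The
group $GL(E)$ acts on $\CalF$ by $h\beta=\beta(h^{-1}\cdot,h^{-1}\cdot)$, and
$I$ preserves each $\CalF_N$. The Gram matrix
\[ B_{r,s}=\sum_{j\in\Z}\beta(e_{r+jk},e_s)\,z^j\qquad(1\leq r,s\leq k) \]
identifies $\CalF$ with the space of matrices over $\Laur$ satisfying
$B(z)^t=\epsilon B(\kappa z)$. So $\CalX$ is the set of nondegenerate forms in
$\CalF$.

For $\beta\in\CalX$ put $\nu(\beta)=\val\det B+k+1$. For lattices $L,L'$, write
$[L:L']=\dim L/(L\cap L')-\dim L'/(L\cap L')$. Then
\begin{equation}\label{indexeqn}
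[E_p:E_r^\perp]=p+r+1-\nu(\beta).
\end{equation}
Indeed, $E_0^\perp$ is the lattice dual to $E_k$ under $B$, so
$[E_k:E_0^\perp]=-\val\det B$, and raising $p$ or $r$ by $1$ raises the index by
$1$.

The $E_r^\perp$ form a complete flag of lattices, with
$zE_r^\perp=E_{r+k}^\perp$. By the Bruhat decomposition there is a unique
$u\in\CalR_k$ such that some element of $I$ takes $E_r^\perp$ to
$E(\{s\mid u(s)>r\})$ for every $r$. We call $u$ the \emph{type} of $\beta$, and
write $\CalX_u$ for the set of forms of type $u$. By \eqref{indexeqn},
$u\in u_{\nu(\beta)}\Skt$. Also
\begin{equation}\label{rankeqn}
\rk\beta|_{E_p\times E_r}=\rho_u(p,r):=|\{s\leq p\mid u(s)\leq r\}|.
\end{equation}
By \cite[Theorem 6.5]{bb}, two elements $u,v$ of the same coset $u_\nu\Skt$
satisfy $u\leq v$ if and only if $\rho_u(p,r)\leq\rho_v(p,r)$ for all $p,r$.

Iwahori orbits are classified for general groups in \cite{cy1,cy2}. We give a
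direct proof of the explicit version that we need, by the square root argument
familiar from \cite[Theorem 2.6]{dw}. Let $I^+$ be the pro-unipotent radical of
$I$.

\begin{proposition}\label{orbitprop}
\begin{enumerate}
\item $\CalX_u$ is nonempty if and only if $u\in\CalU_k$. In that case it
contains a form $\beta_u$ with $\beta_u(e_s,e_r)=\pm\delta_{r,u(s)}$.
\item Let $Q=IW_aI$. Forms of types $u$ and $v$ are in the same $Q$-orbit if and
only if $W_auW_a=W_avW_a$. In particular, $\CalX_u=I\beta_u$.
\item If $N\geq s+u(s)$ for all $s$, then
$\beta_u+\CalF_N\subseteq I^+\beta_u$. Hence $\CalX_u+\CalF_N=\CalX_u$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\beta\in\CalX_u$. By \eqref{rankeqn} the function $\rho_u$ is symmetric, so
$u$ is an involution. Suppose that $u(s)=s+jk$. The form $\beta(x,z^{-j}y)$ is
$\epsilon\kappa^j$-symmetric. Its ranks on $E_s$ and $E_{s-1}$ are
$\rho_u(s,u(s))$ and $\rho_u(s-1,u(s)-1)$, which differ by $1$. So it is not
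alternating, and $u\in\CalU_k$.

Conversely, let $u\in\CalU_k$. We need signs $\gamma_s=\beta_u(e_s,e_{u(s)})$
with $\gamma_{u(s)}=\epsilon\gamma_s$ and $\gamma_{s+k}=\kappa\gamma_s$. The
involution $u$ and translation by $k$ generate an infinite dihedral group, which
has a character taking them to $\epsilon$ and $\kappa$ respectively. The
definition of $\CalU_k$ says that this character is trivial on the stabilizer of
every integer. So the signs exist, proving (1).

The double coset $W_auW_a$ records the $Q$-orbit of the chain $(L_i^\perp)$, so
it is constant on $Q$-orbits of forms. Suppose that it is the same for $\beta$
and $\beta'$. After acting on $\beta'$ by $Q$, we may assume that each
$L_i^\perp$ is the same for both forms. Write $\beta'=\beta(\cdot,h\,\cdot)$
with $h\in GL(E)$. Then $h$ is self-adjoint for $\beta$, and
$(hL_i)^\perp=L_i^\perp$, so $h\in Q$. The set of eigenvalues of $h$ on
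$L_0/z^NL_0$ is the same for all $N\geq1$, and does not contain $0$. A choice of
square root of each eigenvalue determines compatible square roots of $h$ on
these quotients, each a polynomial in $h$. Their limit $h^{1/2}$ is a $z$-adic
limit of elements of $\C[h]$, so it is self-adjoint and lies in $Q$. Since
$\beta'=\beta(h^{1/2}\cdot,h^{1/2}\cdot)$, this proves (2).

For (3), write $\gamma\in\CalF_N$ as $\beta_u(\cdot,y\,\cdot)$ with $y$
self-adjoint. Then
\[ yE_p\subseteq E_{N-p}^\perp=E(\{s\mid u(s)>N-p\})\subseteq E_{p-1}. \]
So the binomial series gives a self-adjoint square root of $1+y$ in $I^+$, and
we conclude as before.
\end{proof}

We can now define the varieties $X_u$. Let $J$ be a finite lower ideal of
$\CalU_k\cap u_\nu\Skt$ such that $\CalX_J=\bigcup_{u\in J}\CalX_u$ is stable
under $Q=IW_aI$. For any $Q$, every finite subset of $\CalU_k\cap u_\nu\Skt$
lies in such a $J$. The subspaces
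\[
\CalF^L_m=\{\beta\in\CalF\mid\beta(L_i,L_{m-i})=0\text{ for all }i\}
\]
are $Q$-stable, and they are interleaved with the $\CalF_N$ because $a_s-sn/k$
is bounded. Choose two of them, $\CalF'\subseteq\CalF''$, such that
$\CalX_J\subseteq\CalF''$ and $\CalF'\subseteq\CalF_N$, where $N\geq s+u(s)$ for
all $u\in J$ and all $s$. Let $X_J$ and $X_u$ be the images of $\CalX_J$ and
$\CalX_u$ in the finite-dimensional space $\CalF''/\CalF'$. The group $Q$ acts
on this space through a connected algebraic quotient.

By Proposition \ref{orbitprop}(3), $X_J$ can be identified with the intersection
of $\CalX_J$ with a linear complement to $\CalF'$. There it is defined by the
locally closed condition $\nu(\beta)=\nu$ together with a closed condition,
namely that the ranks \eqref{rankeqn} be bounded by $\rho_v$ for some $v\in J$.
So $X_J$ is a variety, and its $I$-orbits are the $X_u$. Shrinking $\CalF'$
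multiplies $X_J$ and all its orbits by a vector space, and enlarging $J$ gives a
closed embedding. Hence the closure relations, relative codimensions and local
intersection cohomology of the closures $\overline{X_u}\subseteq X_J$ are
independent of all choices. So are normality and rationality of singularities.

For $k\geq2$, let $\sigma_p\in\Skt$ be the simple reflection exchanging $p$ and
$p+1$, and let $Q_p=I\cup I\sigma_pI$. This is the stabilizer of the $E_r$ with
$r\not\equiv p\pmod k$, and Proposition \ref{orbitprop}(2) applies to it. For
$u\in\CalR_k$ we have $u<u\sigma_p$ if and only if $u(p)>u(p+1)$. Conjugation by
$u_\nu$ permutes the simple reflections. So inversion preserves the order on
$u_\nu\Skt$, and parabolic double cosets in $u_\nu\Skt$ have their usual
properties. The next proof follows the method of Richardson and Springer
\cite{rs}.

\begin{proposition}\label{closureprop}
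Let $u,v\in\CalU_k\cap u_\nu\Skt$.
\begin{enumerate}
\item The double coset $\langle\sigma_p\rangle u\langle\sigma_p\rangle$ contains
at most two elements of $\CalU_k$, and its least element is one of them.
\item The least element of $W_auW_a$ lies in $\CalU_k$, and so does $u_\nu$.
\item $X_u\subseteq\overline{X_v}$ if and only if $u\leq v$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\sigma=\sigma_p$. The least element of the double coset in (1) is an
involution, since inversion preserves the double coset and the order. If
$\sigma u\neq u\sigma$, the only involutions in the double coset are $u$ and
$\sigma u\sigma$, and both lie in $\CalU_k$. If $\sigma u=u\sigma$, the double
coset is $\{u,u\sigma\}$, and $u$ maps $\{p,p+1\}$ to $\{p+jk,p+1+jk\}$ for some
$j$. The least element is decreasing on $\{p,p+1\}$, so it exchanges the classes
of $p$ and $p+1$. It agrees with $u$ on the other classes, so it lies in
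$\CalU_k$. This proves (1). An involution has the same left and right descents,
so (2) follows by applying (1) repeatedly.

In (3), the `only if' direction follows from semicontinuity of rank. We prove
the converse by induction on $v$, the case $v=u_\nu$ being trivial. Choose
$\sigma=\sigma_p$ with $v\sigma<v$. Let $u',v'$ be the least elements of
$\langle\sigma\rangle u\langle\sigma\rangle$ and
$\langle\sigma\rangle v\langle\sigma\rangle$. They lie in $\CalU_k$, and
$u'\leq v'<v$. By induction $X_{u'}\subseteq\overline{X_{v'}}$, so
\[ X_u\subseteq Q_pX_{u'}\subseteq\overline{Q_pX_{v'}}. \]
By (1), the irreducible variety $Q_pX_{v'}$ equals $X_{v'}\cup X_v$. Since
$X_v\not\subseteq\overline{X_{v'}}$, its dense $I$-orbit is $X_v$.
\end{proof}

In particular, $\CalU_k\cap W_auW_a$ has a greatest element, which indexes the
dense $I$-orbit in $QX_u$. It remains to find the component groups. We regard
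$A_u$ as the group of diagonal elements of $I$ with entries $\pm1$ on the
classes in $\Fix(u)$, and $1$ elsewhere.

\begin{proposition}\label{componentprop}
The stabilizer in $I$ of the point $\beta_u$ of $X_u$ has component group $A_u$.
\end{proposition}
\begin{proof}
Suppose first that $h\in I$ fixes the form $\beta_u$, and let $h_s$ be its
diagonal entries. Then $h$ preserves $E_s\cap E_{u(s)-1}^\perp$. So $he_s$
involves only those $e_r$ with $u(r)\geq u(s)$, while $he_{u(s)}\in E_{u(s)}$.
Pairing these two vectors gives $h_sh_{u(s)}=1$. By Proposition
\ref{orbitprop}(3), the same equations hold if $h$ fixes $\beta_u$ only modulo
$\CalF'$. Conversely, the diagonal elements satisfying them fix $\beta_u$, and
form the product of $A_u$ with a torus. In any algebraic quotient through which
$I$ acts and which retains the diagonal, the stabilizer is therefore an
extension of this product by a unipotent group. The latter is connected.
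\end{proof}

The polynomial $P_{(u,\chi),(v,\psi)}$ is now defined by the right-hand side of
\eqref{iceqn}, with $X_u$ and $X_v$ in place of $\Orb^\sd_\m$ and
$\Orb^\sd_{\m'}$.

\section{Nilpotent orbits of the symmetric cyclic quiver}

Let $V$ now carry a form as in \eqref{formeqn}. We first recall why the
$K_V$-orbits in $\CalN_V^\sd$ are determined by their multisegments
\cite[Theorem 2.6]{dw}. Suppose that $\varphi$ and $y\varphi y^{-1}$ are both
self-adjoint, where $y\in G_V$. Then $h=y^*y$ commutes with $\varphi$. If
$h^{1/2}\in\C[h]$ is a square root, then $yh^{-1/2}$ lies in $K_V$ and has the
same effect on $\varphi$ as $y$.

Given $a$ and $\nu$, define a $k$-sequence $b$ by $b_s=c-a_{\nu-s}$. Then
$W_b=u_\nu W_au_\nu$, and
\begin{equation}\label{translateeqn}
\CalU_k[a,\nu]=\CalU_k\cap u_\nu\Skt[a,b],\qquad\m(u_\nu w)=\m_w.
\end{equation}
So the assertions made just before Theorem \ref{thmB} follow from Propositions
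\ref{cosetprop} and \ref{closureprop}(2).

Assume the hypotheses of that theorem, and put $J=\CalU_k[a,\nu]$. For the form
$\beta_u$ we have $L_{c-i}^\perp=E(\{s\mid c-a_{u(s)}<i\})$. Therefore
\[
\CalX_J=\{\beta\in\CalX\mid\nu(\beta)=\nu,\
L_{c-i}^\perp\subseteq L_i\text{ for all }i\}.
\]
Form $X=X_J$ as in \S3, taking $\CalF'\subseteq\CalF^L_c$. For
$\beta\in\CalX_J$, define
\[ V(\beta)=\bigoplus_{i\in\Z}L_i/L_{c-i}^\perp. \]
This is a periodic space with dimension vector $(d_i)$. The restrictions of
$\beta$ to $L_i\times L_{c-i}$ give it a nondegenerate form satisfying
\eqref{formeqn}, and the endomorphism $t$ of \S2 is self-adjoint. For
$\beta\in\CalX_u$, the multisegment of $t$ is $\m(u)$.

The lattice $L_{c-i}^\perp$ is the left kernel of $\beta|_{L_i\times L_{c-i}}$.
This pairing depends only on the image of $\beta$ in $X$, and has constant rank.
Hence the spaces $V(\beta)_i$ form vector bundles on $X$. Let
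\[
Y'=\{(\beta,\iota)\mid\beta\in X,\
\iota:V(\beta)\to V\text{ an isometry of periodic spaces}\}.
\]
A periodic space with a form amounts to one vector space for each orbit of
$i\mapsto c-i$ on $\Z/n\Z$, with a nondegenerate symmetric or alternating form
at each fixed vertex. Families of such data are \'etale locally trivial, so
$Y'\to X$ is a principal $K_V$-bundle.

The key step is to find the other description of $Y'$. The idea is that the part
of $\beta$ seen by the $L_i\times L_{c-i}$ is determined by an endomorphism and
a set of generators, as in the state-space realization of a transfer function in
linear systems theory. The rest of $\beta$ is subject only to an open condition.
Let $\Xi$ be as in \S2, and let $C$ be a linear complement to $\CalF'$ in
$\CalF^L_c$.

\begin{proposition}\label{keyprop}
There is an isomorphism from $Y'$ onto an open subset $Y$ of
$\CalN_V^\sd\times\Xi\times C$, whose first component is
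$(\beta,\iota)\mapsto\iota t\iota^{-1}$.
\end{proposition}
\begin{proof}
For $(\varphi,\xi)\in\CalN_V^\sd\times\Xi$, define
\[
\beta_{\varphi,\xi}(e_r,e_s)=
\begin{cases}
\langle\varphi^{c-a_r-a_s}\xi_r,\xi_s\rangle,&\text{if }a_r+a_s\leq c,\\
0,&\text{otherwise.}
\end{cases}
\]
These numbers vanish for $r+s\ll0$, uniformly in $(\varphi,\xi)$, because
$\varphi$ is nilpotent. They satisfy \eqref{formeqn}, because $\varphi$ is
self-adjoint and commutes with $z$. So they define an element of $\CalF$. With
$\pi_i$ as in \eqref{pieqn}, every form $\beta=\beta_{\varphi,\xi}+\gamma$ with
$\gamma\in C$ satisfies
\begin{equation}\label{polareqn}
\beta(x,y)=\langle\pi_ix,\pi_{c-i}y\rangle\qquad(x\in L_i,\ y\in L_{c-i}).
\end{equation}

Suppose that this $\beta$ is nondegenerate. By \eqref{polareqn} and
\eqref{indexeqn},
\begin{equation}\label{squeezeeqn}
d_i\ \geq\ \dim L_i/(L_i\cap L_{c-i}^\perp)\ \geq\ [L_i:L_{c-i}^\perp]
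\ =\ d_i+\nu-\nu(\beta).
\end{equation}
Thus $\nu(\beta)\geq\nu$. In other words, $\det B$ lies in
$z^{\nu-k-1}\C[\![z]\!]$ at every point of $\CalN_V^\sd\times\Xi\times C$. The
coefficient of $z^{\nu-k-1}$ in $\det B$ is a regular function. Let $Y$ be the
open set where it is nonzero; this is exactly the set where $\beta$ is
nondegenerate and $\nu(\beta)=\nu$.

On $Y$, both inequalities in \eqref{squeezeeqn} are equalities. The second
equality says that $L_{c-i}^\perp\subseteq L_i$, so $\beta\in\CalX_J$. The first
says that $\pi_i$ is surjective for every $i$, and then \eqref{polareqn} shows
that its kernel is $L_{c-i}^\perp$. So the $\pi_i$ induce an isometry
$\iota:V(\beta)\to V$, and $\iota t\iota^{-1}=\varphi$. This defines a morphism
$Y\to Y'$.

Conversely, given $(\beta,\iota)\in Y'$, put $\varphi=\iota t\iota^{-1}$, and
let $\xi_s$ be the image under $\iota$ of $e_s\in L_{a_s}$. Then $\pi_i$ is the
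composite $L_i\to V(\beta)_i\to V_i$, so
$\beta-\beta_{\varphi,\xi}\in\CalF^L_c$. This difference is congruent modulo
$\CalF'$ to a unique $\gamma\in C$. The map
$(\beta,\iota)\mapsto(\varphi,\xi,\gamma)$ is the inverse morphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, parts (1)--(3)]
Proposition \ref{keyprop} gives a framing diagram. By \eqref{translateeqn} and
Propositions \ref{cosetprop}(3) and \ref{orbitprop}(2), we have $\m(u)=\m(v)$ if
and only if $QX_u=QX_v$. Hence
\begin{equation}\label{matcheqn}
f^{-1}(\Orb^\sd_{\m(u)})=g^{-1}(QX_u)\qquad(u\in\CalU_k[a,\nu]).
\end{equation}
The set $\CalU_k[a,\nu]^\circ$ indexes the dense $I$-orbits in the $Q$-orbits of
$X$, and every $Q$-orbit has $QX_{u_\nu}$ in its closure. So (1) and (2) follow
from Propositions \ref{formalprop} and \ref{closureprop}(3).

For (3), let $h\in I$ act on $Y\cong Y'$ by
$(\beta,\iota)\mapsto(h\beta,\iota h^{-1})$. This action factors through an
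algebraic quotient, commutes with $K_V$, and preserves the fibres of $f$. Take
$u\in\CalU_k[a,\nu]^\circ$. Then $Y_u=g^{-1}(X_u)$ is a single
$(K_V\times I)$-orbit, and it is open and dense in $f^{-1}(\Orb^\sd_{\m(u)})$.
Choose a point $y=(\beta_u,\iota)$ of $Y_u$, and let $K_\varphi\subseteq K_V$ be
the stabilizer of $\varphi=f(y)$. The stabilizer $H$ of $y$ in $K_V\times I$
projects isomorphically onto the stabilizer of $\beta_u$ in $I$, so its
component group is $A_u$. The other projection $H\to K_\varphi$ induces
$\theta_u:A_u\to A_{\m(u)}$. The homogeneous space
$(K_\varphi\times I)/H=Y_u\cap f^{-1}(\varphi)$ is open in the vector space
$\Xi\times C$, so it is connected. Therefore $\theta_u$ is surjective.

By construction, $f^*\psi$ and $g^*(\psi\circ\theta_v)$ are isomorphic
equivariant local systems on $Y_v$. Since $f$ and $g$ are smooth, we get
$(K_V\times I)$-equivariant isomorphisms
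\[
f^*IC(\overline{\Orb^\sd_{\m(v)}},\psi)\cong IC(\overline{Y_v},f^*\psi)\cong
g^*IC(\overline{X_v},\psi\circ\theta_v).
\]
Now take stalks at $y$. The representation of $A_u$ on each stalk cohomology
group of $IC(\overline{X_v},\psi\circ\theta_v)$ at $\beta_u$ is the pullback, by
$\theta_u$, of the corresponding representation of $A_{\m(u)}$ at $\varphi$.
Pullback by a surjection preserves multiplicities, which proves (3).
\end{proof}

To finish the proof we must see which multisegments are reached. For
$\varphi\in\Orb_\m$ and $i\leq j$, put $r_\m(i,j)=\rk\varphi^{j-i}|_{V_i}$. The
case $\m'=\m$ of the next result is the last sentence of Theorem \ref{thmB}.

\begin{proposition}\label{reachprop}
Let $\m\in M_V^\sd$ be nonempty, let $k=k(\m)$, and let $a$ be a $k$-sequence
listing the left ends of the segments of $\m$ and of their translates. There is
an integer $\nu$ with the following property. If $\m'\in M_V^\sd$ and
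$\m\preceq\m'$, then $\m'=\m(v)$ for some $v\in\CalU_k[a,\nu]$.
\end{proposition}
\begin{proof}
Define the \emph{dual} of a possibly empty segment $\Delta=[i,j]$ to be
$c-\Delta=[c-j,c-i]$. It is a translate of $\Delta$ by a multiple of $n$ exactly
when $i+j=c+ln$ for some $l\in\Z$. We then call $\Delta$ \emph{self-dual of
sign} $\epsilon\kappa^l$.

The rank function $r$ of any self-adjoint $\varphi$ has two properties. First,
$r(i,j)=r(c-j,c-i)$, by taking adjoints. Second, if $i+j=c+ln$ and
$\epsilon\kappa^l=-1$, then $r(i,j)$ is even, because it is the rank of the
alternating form $\langle\varphi^{j-i}x,z^ly\rangle$ on $V_i$. The multiplicity
of $[i,j]$ in the multisegment of $\varphi$ is
\[ r(i,j)-r(i-1,j)-r(i,j+1)+r(i-1,j+1), \]
and for self-dual $[i,j]$ the two middle terms are equal. Hence in $\m'$ dual
segments have equal multiplicities, and self-dual segments of sign $-1$ have
even multiplicity.

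For each $i$ modulo $n$, adjoin to $\m'$ exactly
$r_{\m'}(i-1,i)-r_\m(i-1,i)\geq0$ copies of the empty segment $[i,i-1]$. By the
same two properties of $r_\m$ and $r_{\m'}$, the statements about multiplicities
remain true. The number of segments with left end $i$ is now $d_i-r_\m(i-1,i)$,
as it is for $\m$. So we can list these segments and their translates as
$\Delta_s$, $s\in\Z$, where $\Delta_s$ has left end $a_s$ and
$\Delta_{s+k}=\Delta_s+n$.

Choose an involution of $\Z/k\Z$ which matches each segment with a dual one, and
fixes only self-dual segments of sign $1$. It has a unique lift $v:\Z\to\Z$ with
$\Delta_{v(s)}=c-\Delta_s$. By uniqueness, $v^2=1$ and $v(s+k)=v(s)-k$. If
$v(s)=s+jk$, then $\Delta_s$ is self-dual of sign $\epsilon\kappa^j$, so this
sign is $1$. Thus $v\in\CalU_k$ and $\Delta_s=[a_s,c-a_{v(s)}]$. It follows that
$v\in\CalU_k[a,\nu]$ for some $\nu$, and $\m(v)=\m'$. By \eqref{indexeqn}, $\nu$
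is determined by $a$ and $(d_i)$, so it does not depend on $\m'$.
\end{proof}

The first corollary was known for the classical Lie algebras and symmetric pairs
(see \cite{kp,ohta2}) and for quivers of finite type \cite{bc}.

\begin{corollary}\label{ordercor}
For $\m,\m'\in M_V^\sd$, we have $\m\preceq^\sd\m'$ if and only if
$\m\preceq\m'$.
\end{corollary}
\begin{proof}
The `only if' direction is clear. Suppose that $\m\preceq\m'$ and $V\neq0$. By
Propositions \ref{reachprop} and \ref{closureprop}(2), we can write $\m=\m(u)$
and $\m'=\m(v)$, where $u,v\in\CalU_k[a,\nu]$ are the least elements of their
double cosets. By \eqref{translateeqn}, Theorem \ref{thmA} and Proposition
\ref{formalprop}(2), we have $u\leq v$. So $QX_u\subseteq\overline{QX_v}$ by
Proposition \ref{closureprop}(3), and \eqref{matcheqn} gives
$\m\preceq^\sd\m'$.
\end{proof}

\begin{corollary}\label{universalcor}
For $u\leq v$ in $\CalU_k$, every polynomial $P_{(u,\chi),(v,\psi)}$ is one of
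the polynomials \eqref{iceqn} of a symmetric cyclic quiver with $k$ vertices.
\end{corollary}
\begin{proof}
Take $n=k$ and $a_s=s$, so that $W_a$ is trivial. Choose $c$ at least as large
as all $s+u(s)$ and $s+v(s)$, and let $V=V(\beta_u)$. By Theorem \ref{thmB}(3),
it suffices to show that $\theta_u$ and $\theta_v$ are injective. The argument
is the same for both.

Suppose that $u(s)=s-lk$, and put $j=c-u(s)\geq s$. The stabilizer of $t$ in
$K_V$ preserves the form $\langle t^{j-s}x,z^ly\rangle$ on
$V_s\cap\ker t^{j-s+1}$. The radical of this form contains every vector of its
domain lying in $tV_{s-1}$, and the form is nonzero on $(e_s,e_s)$. So the
quotient by the radical is a line spanned by $e_s$, on which the stabilizer acts
by $\pm1$. This gives a character of $A_{\m(u)}$ whose pullback to $A_u$ is the
coordinate indexed by $s$. Every coordinate arises in this way, so $\theta_u$ is
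injective.
\end{proof}

\begin{example}
Let $\epsilon=-1$, $\kappa=1$, $n=2$, $k=4$, $(a_1,\dots,a_4)=(0,0,1,1)$ and
$\nu=3$. The involution $v=\sigma_2u_3\sigma_2$ takes $1,2,3,4$ to $3,0,1,-2$.
For any $c\geq0$,
\begin{align*}
\m(u_3)&=2\,[0,c]+2\,[1,c+1],\\
\m(v)&=[0,c-1]+[0,c+1]+[1,c]+[1,c+2].
\end{align*}
For even $c$ these index orbits of the pair
$(\fsp_{4c+4},\fsp_{2c+2}\oplus\fsp_{2c+2})$, and for odd $c$ they index orbits
of $(\so_{4c+4},\gl_{2c+2})$. When $c=0$, the smaller orbit is the origin and
the closure of the larger is the cone of singular $2\times2$ matrices. The pair
$QX_{u_3}\subset\overline{QX_v}$ does not depend on $c$. So by \eqref{matcheqn}
the singularity is a three-dimensional quadric cone for every $c$, and its
polynomial is $1+q$.
\end{example}

\section{Rational singularities in the alternating case}

From now on $\epsilon=-1$ and $\kappa=1$. Then $\CalU_k$ consists of the
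involutions in $\CalR_k$ with no fixed point on $\Z/k\Z$, so we take $k$ even.
All congruences in this section are modulo $k$. We use the following theorem of
Ohta \cite{ohta1} (see also \cite{trevisiol}).

\begin{theorem}[Ohta]\label{ohtathm}
Let $U$ be a finite-dimensional complex symplectic space. The closure of the
$Sp(U)$-conjugacy class of any nilpotent self-adjoint endomorphism of $U$ is
normal.
\end{theorem}

Propositions \ref{raiseprop} and \ref{criticalprop} adapt Brion's argument for
multiplicity-free orbit closures \cite{brion}. That argument moves a non-normal
point upwards through the orbits until it reaches the open orbit. Here there is
no open orbit. Proposition \ref{sortprop} shows that a non-normal point can
instead be moved into an orbit closure covered by Ohta's theorem.

\begin{definition}
An integer $p$ \emph{raises} $v\in\CalU_k$ if $v(p)>v(p+1)$ and
$v(p)\not\equiv p+1$.
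\end{definition}

\begin{proposition}\label{raiseprop}
Let $v\in\CalU_k$ and $v'=\sigma_pv\sigma_p$.
\begin{enumerate}
\item If $p$ does not raise $v$, then $\overline{X_v}$ is $Q_p$-stable.
\item If $p$ raises $v$, then $v<v'$, and the action map
\[ \mu:Z_v=Q_p\times^I\overline{X_v}\to\overline{X_{v'}} \]
is proper and birational. Moreover $R^j\mu_*\CalO_{Z_v}=0$ for $j>0$.
\item If $v(p)<v(p+1)$, then $p$ raises $v'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $v(p)\equiv p+1$. Then $v(p+1)=v(p)-1$, so $v$ commutes with
$\sigma_p$ and $v\sigma_p\notin\CalU_k$. Hence $Q_pX_v=X_v$. Otherwise, neither
$v(p)$ nor $v(p+1)$ is congruent to $p$ or $p+1$. Then $v'(p)=v(p+1)$ and
$v'(p+1)=v(p)$. By Proposition \ref{closureprop}(1), $Q_pX_v=X_v\cup X_{v'}$,
and the smaller of $v,v'$ is the one which is decreasing on $\{p,p+1\}$. This
proves (1), (3) and the first claim of (2).

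Now let $p$ raise $v$. The variety $Z_v$ is closed in
$(Q_p/I)\times\overline{X_{v'}}=\PP^1\times\overline{X_{v'}}$, and $\mu$ is the
restriction of the second projection. So $\mu$ is proper, and its image is
$\overline{X_{v'}}$. For this projection, the structure sheaf has no higher
direct images, and the ideal sheaf of $Z_v$ has none in degrees above $1$. This
gives the vanishing statement.

Finally, put $r=v(p+1)$. For the form $\beta_v$, and hence for every
$\beta\in\CalX_v$, we have
\[ E_p=E_{p-1}+(E_{p+1}\cap E_r^\perp). \]
The group $Q_p$ preserves $E_{p-1}$, $E_{p+1}$ and $E_r$. So if $h\in Q_p$ and
both $\beta$ and $h\beta$ lie in $\CalX_v$, then $hE_p=E_p$, that is, $h\in I$.
Thus $\mu$ is injective on the dense open subset $Q_p\times^IX_v$, and is
therefore birational.
\end{proof}

Consider the pairs $u\leq v$ in $\CalU_k$ such that $\overline{X_v}$ is not
normal at the points of $X_u$. Call such a pair \emph{critical} if
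$\dim X_v-\dim X_u$ is as small as possible among all such pairs, for the given
$k$. Our aim is to show that there are no critical pairs. The translation
$\tau(s)=s+1$ acts on $E$, normalizes $I$, and carries $\CalF_N$ to
$\CalF_{N+2}$ and $\CalX_u$ to $\CalX_{\tau u\tau^{-1}}$. So conjugation by
$\tau^{\pm1}$ preserves critical pairs.

\begin{proposition}\label{criticalprop}
If $(u,v)$ is critical and $p$ raises $u$, then $p$ raises $v$, and
$(\sigma_pu\sigma_p,\sigma_pv\sigma_p)$ is critical.
\end{proposition}
\begin{proof}
The non-normal locus of $\overline{X_v}$ is a union of $I$-orbit closures. By
minimality, $\overline{X_u}$ is one of its irreducible components. If $p$ did
not raise $v$, the connected group $Q_p$ would preserve $\overline{X_v}$, and
hence this component. That contradicts Proposition \ref{raiseprop}(2) for $u$.
So $p$ raises $v$.

Write $u',v'$ for the conjugates of $u,v$ by $\sigma_p$. Both dimensions go up
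by $1$, so it remains to show that $\overline{X_{v'}}$ is not normal along
$X_{u'}$. Let $\eta:\widetilde Z\to Z_v$ be the normalization, and let
$\CalG=\eta_*\CalO_{\widetilde Z}/\CalO_{Z_v}$. Since $R^1\mu_*\CalO_{Z_v}=0$,
there is an exact sequence
\[
0\to\mu_*\CalO_{Z_v}\to(\mu\eta)_*\CalO_{\widetilde Z}\to\mu_*\CalG\to0.
\]
The maps $\mu$ and $\mu\eta$ are proper and birational. So on the normal locus
of $\overline{X_{v'}}$ the first two terms both equal the structure sheaf, and
$\mu_*\CalG$ vanishes there.

On the other hand, $Z_v$ is a locally trivial bundle over $\PP^1$ with fibre
$\overline{X_v}$. So $Z_u$ is an irreducible component of the support of
$\CalG$, and the stalk of $\CalG$ at its generic point is nonzero and of finite
length. Hence the subsheaf $\CalG'\subseteq\CalG$ annihilated by the ideal of
$Z_u$ has support $Z_u$. Since $Z_u\to\overline{X_{u'}}$ is proper and
birational, the subsheaf $\mu_*\CalG'\subseteq\mu_*\CalG$ has support
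$\overline{X_{u'}}$. So $X_{u'}$ does not meet the normal locus.
\end{proof}

We call the classes of $s$ and $u(s)$ \emph{partners} for $u$, and we call
$\hgt_u(s)=s+u(s)$ the \emph{height} of $s$. The height depends only on the
class of $s$, and partners have equal heights. In these terms, $p$ raises $u$ if
and only if $p$ and $p+1$ are not partners and $\hgt_u(p)\geq\hgt_u(p+1)$.

\begin{definition}
An element $u\in\CalU_k$ is \emph{sorted} if none of $1,\dots,k-1$ raises it.
\end{definition}

This means that the heights weakly increase on $[1,k]$, and that neighbours of
equal height are partners. Equivalently, the pairs of partners are
$\{1,2\},\{3,4\},\dots,\{k-1,k\}$, and $\hgt_u(2)<\hgt_u(4)<\dots<\hgt_u(k)$.

\begin{proposition}\label{sortprop}
If there is a critical pair, then there is a critical pair $(u,v)$ with $v$
sorted.
\end{proposition}
\begin{proof}
Start from any critical pair $(u,v)$, and apply Proposition \ref{criticalprop}
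for as long as some $p\in[1,k-1]$ raises $u$. Each step increases $u$ within its
finite $S_k$-conjugacy class. So we may assume that $u$ is sorted.

Fix an even $j$ with $0<j<k$. Call an integer \emph{low} if it is congruent to
one of $1,\dots,j$, and \emph{high} otherwise. The involution $u$ preserves both
sets, and every high integer has greater $u$-height than every low one. The
interval $[j+1,j+k]$ consists of $k-j$ high integers followed by $j$ low ones.
Move the high block past the low block by $j(k-j)$ simple reflections, each of
which exchanges a high entry with the low entry immediately to its right.

Let $w$ be the product of the reflections used up to some stage, and let
$\sigma_p$ be the next one. Then $p=w(r)$ and $p+1=w(s)$, with $r$ high and $s$
low. The permutation $w$ moves high integers weakly to the right and low
integers weakly to the left. Therefore
\begin{align*}
\hgt_{wuw^{-1}}(p)=w(r)+w(u(r))&\geq\hgt_u(r)\\
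&>\hgt_u(s)\geq w(s)+w(u(s))=\hgt_{wuw^{-1}}(p+1).
\end{align*}
So $p$ raises $wuw^{-1}$. By Proposition \ref{criticalprop} and induction, the
pair $(wuw^{-1},wvw^{-1})$ is critical at every stage, and $p$ also raises
$wvw^{-1}$. In particular $v(r)\not\equiv s$. Each high class is exchanged with
each low class at some stage. We conclude that $v$ also preserves the sets of
high and low integers.

Let $y$ be the product of all $j(k-j)$ reflections. Then $T_j=\tau^{-j}y$ fixes
every high integer and subtracts $k$ from every low one. The pair
$(T_juT_j^{-1},T_jvT_j^{-1})$ is critical. For both $u$ and $v$, conjugation by
$T_j$ leaves the partners unchanged, lowers the heights of the low integers by
$2k$, and leaves the other heights unchanged. In particular $T_juT_j^{-1}$ is
again sorted, so the process can be repeated with any even $j$.

Since $v$ preserves the classes of $1,\dots,j$ for every even $j$, its pairs of
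partners are $\{1,2\},\dots,\{k-1,k\}$. Conjugation by $T_j$ increases
$\hgt_v(j+2)-\hgt_v(j)$ by $2k$, and does not change the other differences of
this form. After conjugating sufficiently often by each $T_j$, we obtain a
critical pair in which $v$ is sorted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
First let $v\in\CalU_k\cap u_\nu\Skt$ be sorted. Take $n=1$ and
$a_s=\lceil s/k\rceil$, so that $W_a=S_k$ and $Q$ is generated by
$Q_1,\dots,Q_{k-1}$. By Proposition \ref{raiseprop}(1), $\overline{X_v}$ is
$Q$-stable. Hence $v\in\CalU_k[a,\nu]^\circ$ when $c$ is a sufficiently large
even integer. Let $V=V(\beta_v)$. Then $U=V_{c/2}$ is a symplectic space and
$K_V=Sp(U)$. The map $\varphi\mapsto z\varphi|_U$ identifies $\CalN_V^\sd$ with
the variety of nilpotent self-adjoint endomorphisms of $U$. By Theorems
\ref{ohtathm} and \ref{thmB}(2), $g^{-1}(\overline{X_v})$ is normal, and hence
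so is $\overline{X_v}$. Proposition \ref{sortprop} now shows that there are no
critical pairs. So $\overline{X_v}$ is normal for every $v\in\CalU_k$.

Next we show by induction on the Bruhat order that these varieties have rational
singularities. The variety $\overline{X_{u_\nu}}$ is a single orbit, so it is
smooth. Any other $v'\in\CalU_k\cap u_\nu\Skt$ has $v'(p)<v'(p+1)$ for some $p$.
By Proposition \ref{raiseprop}(3), $v'=\sigma_pv\sigma_p$ where $p$ raises $v$.
By induction $\overline{X_v}$ has rational singularities, and hence so has the
bundle $Z_v$. Normality of $\overline{X_{v'}}$ and Proposition
\ref{raiseprop}(2) give $R\mu_*\CalO_{Z_v}=\CalO_{\overline{X_{v'}}}$. Composing
$\mu$ with a resolution of $Z_v$, we see that $\overline{X_{v'}}$ has rational
singularities.

Finally, let $n$, $c$ and $V\neq0$ be arbitrary, and let
$\varphi\in\Orb^\sd_\m\subseteq\overline{\Orb^\sd_{\m'}}$. By Theorem
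\ref{thmB}, applied with $k=k(\m)$, there is a framing diagram with
$\varphi\in f(Y)$ and
$f^{-1}(\overline{\Orb^\sd_{\m'}})=g^{-1}(\overline{X_v})$ for some
$v\in\CalU_k$. Normality and rationality of singularities pass in both
directions along smooth surjections. So $\overline{\Orb^\sd_{\m'}}$ is normal
with rational singularities near $\varphi$. Rational singularities are
Cohen--Macaulay, which completes the proof.
\end{proof}

\end{document}
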